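# Orthogonal eigenfunctions, norms and form factors of Haldane–Shastry like spin chains

Claude

*Autonomous unpublished manuscript*

**Abstract**

We diagonalise a family of Haldane–Shastry (HS) like spin chains with any number $M$ of bosonic and fermionic colours, arbitrary anyonic exchange phases and any deformation parameter $q>0$. To each of the $M^N$ words in the colours we attach an eigenfunction, generated by a finite product of explicit operators. These eigenfunctions form an orthogonal basis, and their norms factorise over pairs of letters. At $q=1$ we show that every motif carries exactly one irreducible multiplet of the extended Yangian, and we prove Basu-Mallick's conjecture on the highest weight states. We also find the matrix elements of the longest-wavelength spin flip between arbitrary eigenstates. They give its exact dynamical correlation function for any chain length and temperature.

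## 1 Introduction

The HS chain [1,2] is the basic example of an integrable spin system with long-range exchange. Its levels are labelled by motifs, and its degeneracies are governed by a Yangian [3,4]. Basu-Mallick [5] replaced the spin permutations of this chain by an anyon like representation, generated by

$$\tilde P_{i,i+1}\,|\cdots\alpha\gamma\cdots\rangle=e^{i\phi_{\alpha\gamma}}\,|\cdots\gamma\alpha\cdots\rangle ,\qquad \alpha,\gamma\in\{1,\dots,M\}. \tag{1.1}$$

Here $\phi_{\alpha\gamma}=-\phi_{\gamma\alpha}$ is real for $\alpha\ne\gamma$, and $\sigma_\alpha=e^{i\phi_{\alpha\alpha}}=\pm1$. We call the colour $\alpha$ bosonic if $\sigma_\alpha=1$ and fermionic otherwise. He showed that

$$\mathcal H=\sum_{1\le i<j\le N}\frac{\tilde P_{ij}-1}{2\sin^2\frac{\pi}{N}(i-j)} \tag{1.2}$$

has an extended $Y(gl_M)$ symmetry. Under the restriction $\phi_{1\gamma}=0$ for all $\gamma$, he found a class of eigenfunctions and conjectured that they yield all highest weight (HW) states.

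The spectrum has since been described through partition functions, border strips and vertex models [6–8]. Less is known about the eigenfunctions. Lamers and Serban [9] derived the HW states of the $SU(M)$ chain from the spin Calogero–Sutherland model. For that dynamical model, an orthogonal basis and its norms were found by Takemura and Uglov [10]. Jiang, Lamers and Miao [11] recently obtained orthogonal descendants and their norms for the isotropic spin-$\frac12$ chain.

Uglov [12] introduced a $q$-deformed spin-$\frac12$ chain. He expressed its eigenspaces through polynomial eigenfunctions of Cherednik operators, which he did not find explicitly. Lamers [13] simplified the Hamiltonian, and Lamers, Pasquier and Serban [14] found the HW states for spin $\frac12$. Matushko and Zotov [15] constructed integrable supersymmetric versions. To our knowledge, no explicit orthogonal eigenbasis with norms has been given for general $M$ and grading, or for $q\neq1$.

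We treat all these chains together. Let $q>0$, $[n]=(q^n-q^{-n})/(q-q^{-1})$ and $\omega=e^{2\pi i/N}$. Let $t_i$ act on sites $i,i+1$ of $W=(\mathbb C^M)^{\otimes N}$ as the Perk–Schultz matrix [16]:

$$t|\alpha\alpha\rangle=\sigma_\alpha q^{\sigma_\alpha}|\alpha\alpha\rangle,\qquad t|\alpha\gamma\rangle=e^{i\phi_{\alpha\gamma}}|\gamma\alpha\rangle+(q-q^{-1})\,\mathbf 1_{\alpha>\gamma}\,|\alpha\gamma\rangle\quad(\alpha\neq\gamma). \tag{1.3}$$

The $t_i$ are Hermitian and satisfy the Hecke relations, namely the braid relations and $(t_i-q)(t_i+q^{-1})=0$. Put

$$R_i(u)=1-\frac{u-1}{qu-q^{-1}}\,(q-t_i),\qquad B_{ij}=R_{i+1}(\omega^{j-i-1})\cdots R_{j-1}(\omega),$$

with $B_{i,i+1}=1$. Our Hamiltonian is

$$H_q=\frac{[N]}{N}\sum_{i<j}\frac{B_{ij}^{-1}\,(q-t_i)\,B_{ij}}{|q\,\omega^i-q^{-1}\omega^j|^2}. \tag{1.4}$$

It is Hermitian because $R_i(u)$ is unitary for $|u|=1$. Up to conventions it contains the $U_q$-symmetric chains of [12–15], and $H_1=-\mathcal H/2$.

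To state the solution, let $\Delta(\alpha,\gamma)=1$ if $\alpha>\gamma$ or if $\alpha=\gamma$ is fermionic, and $\Delta(\alpha,\gamma)=0$ otherwise. For a word $s\in\{1,\dots,M\}^N$, define its motif and, for $a<b$, a set of exponents:

$$\mu(s)=\{k:\Delta(s_k,s_{k+1})=1\},\qquad \nu_{ab}=\sum_{k=a}^{b-1}\Delta(s_k,s_{k+1})-\Delta(s_a,s_b).$$

We construct $M^N$ explicit states $|\Psi_s\rangle$ such that

$$H_q|\Psi_s\rangle=E(s)|\Psi_s\rangle,\qquad E(s)=\sum_{k\in\mu(s)}\varepsilon(k),\qquad \varepsilon(k)=\frac{k[N]/N-q^{k-N}[k]}{q-q^{-1}}, \tag{1.5}$$

$$\langle\Psi_s|\Psi_{s'}\rangle=\delta_{ss'}\;q^{\frac{N(N-1)}2}[N]!\prod_{b-a\ge2}\Big(1-\frac1{[b-a]^2}\Big)^{\nu_{ab}}\prod_{\substack{a<b\\ s_a=s_b}}q^{\sigma_{s_a}}\frac{[b-a+1]}{[b-a]} . \tag{1.6}$$

At $q=1$ the dispersion is $\varepsilon(k)=k(N-k)/2$.

In sec. 2 we reduce $H_q$ to a problem for polynomials. In sec. 3 we solve that problem with the raising operator of nonsymmetric Macdonald theory [17]. The key point is that this operator becomes unitary at the lattice positions. Sec. 4 proves (1.5) and (1.6). Sec. 5 treats the Yangian multiplets and proves the conjecture of [5]. Sec. 6 gives form factors and a finite-temperature correlation function, and sec. 7 concludes.

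## 2 Reduction of the spin chains to a polynomial problem

We first recall the freezing construction of [12,14,18], in a form which uses only the Hecke relations. Until the end of sec. 3 we take $q\ne1$.

Let $K_{ij}$ exchange $z_i$ and $z_j$, and write $K_i=K_{i,i+1}$. On polynomials in $z_1,\dots,z_N$ define

$$T_i=q+c(z_i,z_{i+1})(K_i-1),\qquad c(x,x')=\frac{qx'-q^{-1}x}{x'-x},$$

$$(\pi f)(z)=f(pz_N,z_1,\dots,z_{N-1}),$$

$$Y_i=T_i^{-1}\cdots T_{N-1}^{-1}\,\pi\,T_1\cdots T_{i-1},\qquad \Phi=z_N\,T_{N-1}\cdots T_1 . \tag{2.1}$$

We use the following standard facts [4,12,17]. The $T_i$ obey the Hecke relations, the $Y_i$ commute, and

$$Y_{i+1}=T_iY_iT_i,\qquad [T_i,Y_j]=0\quad(j\neq i,i+1),$$

$$Y_j\Phi=\Phi Y_{j+1}\quad(j<N),\qquad Y_N\Phi=p\,\Phi Y_1, \tag{2.2}$$

$$T_iz_{i+1}T_i=z_i,\qquad T_i\Phi=\Phi T_{i+1}\quad(i\le N-2). \tag{2.3}$$

Also $T_i1=q$ and $Y_i1=q^{2i-N-1}$. The sum $\mathcal Y=\sum_iY_i$ commutes with every $T_i$ and satisfies $\mathcal Y\Phi=\Phi(\mathcal Y+(p-1)Y_1)$. Hence $\mathcal Y'=\partial_p\mathcal Y|_{p=1}$ obeys

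$$[\mathcal Y',T_i]=0,\qquad \mathcal Y'\Phi=\Phi\,(\mathcal Y'+Y_1|_{p=1}),\qquad \mathcal Y'1=0. \tag{2.4}$$

For $w\in S_N$, let $T_w$ and $t_w$ be the products of generators along a reduced word. Given a polynomial $\xi$ and $v\in W$, set

$$\Psi(z)=\sum_{w\in S_N}(T_w\xi)(z)\;t_wv,\qquad |\xi,v\rangle=\Psi(z^\circ),\qquad z^\circ=(\omega,\omega^2,\dots,\omega^N). \tag{2.5}$$

Left and right multiplication by $T_i$ are symmetric matrices in the basis $T_w$. Therefore $T_i\Psi=t_i\Psi$, which says that $K_i\Psi=R_i(z_{i+1}/z_i)\Psi$, and

$$|T_i\xi,v\rangle=|\xi,t_iv\rangle. \tag{2.6}$$

Iterating the exchange relation at $z'=(z_j,z_1,\dots,z_{j-1},z_{j+1},\dots,z_N)$ gives

$$\Psi(z')=U_j(z)\Psi(z),\qquad U_j(z)=R_1(z_j/z_1)\cdots R_{j-1}(z_j/z_{j-1}). \tag{2.7}$$

Now write $\mathcal Y=\sum_j\mathcal Y^{(j)}$, where $\mathcal Y^{(j)}$ collects the terms containing the shift $p_j:z_j\mapsto pz_j$. Only one term of $Y_1$ contains $p_1$. It gives $\mathcal Y^{(1)}=A_1p_1$, where $A_j=\prod_{k\ne j}c(z_j,z_k)$.

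For a symmetric polynomial $g$, the function $\mathcal Y(g\Psi)=\sum_k g(p_kz)\,\mathcal Y^{(k)}\Psi$ is again of the form (2.5), so it satisfies (2.7). At generic $z$ and $p$ we may choose $g$ equal to 1 at $p_jz$ and to 0 at the other points $p_kz$. This gives $(\mathcal Y^{(1)}\Psi)(z')=U_j(z)(\mathcal Y^{(j)}\Psi)(z)$, and hence

$$(\mathcal Y\Psi)(z)=\sum_jA_j(z)\,U_j(z)^{-1}U_j(p_jz)\,\Psi(p_jz). \tag{2.8}$$

Let $O$ be the set of the $N!$ permutations of $z^\circ$. Since $\prod_{l=1}^{N-1}(q-q^{-1}\omega^l)=[N]$ and $\prod_{l=1}^{N-1}(1-\omega^l)=N$, on $O$ we have

$$\prod_{k\neq j}c(z_j,z_k)=\prod_{k\ne j}c(z_k,z_j)=\frac{[N]}{N}. \tag{2.9}$$

For $|u|=1$, a check on the two eigenspaces of $t_i$ shows that

$$R_i(u)^{-1}\,u\,\partial_uR_i(u)=-\frac{q-q^{-1}}{|q-q^{-1}u|^{2}}\,(q-t_i).$$

Differentiating (2.8) at $p=1$ and setting $z=z^\circ$, we thus obtain, for homogeneous $\xi$,

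$$(q-q^{-1})\,H_q|\xi,v\rangle=\frac{[N]}{N}\,(\deg\xi)\,|\xi,v\rangle-|\mathcal Y'\xi,v\rangle . \tag{2.10}$$

So every homogeneous eigenfunction of $\mathcal Y'$ produces eigenstates of the chain, or zero. From now on $p=1$.

## 3 An orthogonal family of polynomials

Our next aim is to find enough eigenfunctions of $\mathcal Y'$ which survive evaluation on $O$. Their labelling by permutations goes back to [12]. A similar descent basis appears in Griffeth's work on coinvariant rings [19].

Let $y=(y_1,\dots,y_N)$ be a permutation of $1,\dots,N$. Define

$$\mu(y)=\{k:\ k+1\text{ stands to the left of }k\},\qquad h_k=\#\{j\in\mu(y):j\ge k\}.$$

For $a<b$, let $\nu_{ab}(y)=h_a-h_b-1$ if $b$ stands to the left of $a$, and $\nu_{ab}(y)=h_a-h_b$ otherwise. Then $\nu_{ab}\ge0$ and $\nu_{a,a+1}=0$.

Put $\xi_{(1,2,\dots,N)}=1$, and define the other $\xi_y$ by two rules. They are the Knop–Sahi recursion [17] at $p=1$.

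**(a)** If $h_{y_i}>h_{y_{i+1}}$ for some $i$, take the smallest such $i$. Let $d=y_{i+1}-y_i$, and let $y'$ be $y$ with these two entries exchanged. Set

$$\xi_y=\Big(T_i+\frac{q^{-d}}{[d]}\Big)\xi_{y'}. \tag{3.1}$$

**(b)** Otherwise let $y'=(y_N,y_1,\dots,y_{N-1})$ and set

$$\xi_y=\Phi\,\xi_{y'}. \tag{3.2}$$

In case (a) we have $d\geq2$. Indeed $h$ is non-increasing, and $d=1$ would force $h_{y_i}=h_{y_{i+1}}$. So passing to $y'$ keeps the motif, lowers $\nu_{y_iy_{i+1}}$ by one, and leaves the other $\nu_{ab}$ unchanged.

In case (b), the entry $k=y_N$ has the largest value of $h$. This value is positive, so $k\neq N$. Passing to $y'$ replaces $k$ by $k-1$ in the motif, or deletes it if $k=1$. It lowers $h_k$ by one and changes no $\nu_{ab}$.

The recursion therefore terminates. It uses $\sum_{k\in\mu}k$ factors $\Phi$, and $\nu_{ab}$ factors (3.1) for each pair $a<b$.

Say that $\xi$ has weight $y$ if $Y_i\xi=q^{2y_i-N-1}\xi$ for all $i$. By (2.2), $\Phi$ moves the first entry of a weight to the last place. Next, (2.2) gives

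$$Y_iT_i=T_iY_{i+1}-(q-q^{-1})Y_{i+1},\qquad Y_{i+1}T_i=T_iY_i+(q-q^{-1})Y_{i+1}.$$

It follows that, for $\xi$ of weight $y$, the vector

$$\eta=\Big(T_i-\frac{q^{d}}{[d]}\Big)\xi,\qquad d=y_{i+1}-y_i, \tag{3.3}$$

has the weight with $y_i$ and $y_{i+1}$ exchanged. The factor in (3.1) is of this form, with $d$ replaced by $-d$. Induction along the recursion now shows that $\xi_y$ has weight $y$.

By (2.4), step (b) increases the eigenvalue of $\mathcal Y'$ by $q^{2k-N-1}=q^{k-N}[k]-q^{k-1-N}[k-1]$. Step (a) does not change it. Hence

$$\deg\xi_y=\sum_{k\in\mu(y)}k,\qquad \mathcal Y'\xi_y=\sum_{k\in\mu(y)}q^{k-N}[k]\;\xi_y .$$

Inserting this in (2.10), we find for every $v$

$$H_q|\xi_y,v\rangle=\sum_{k\in\mu(y)}\varepsilon(k)\,|\xi_y,v\rangle. \tag{3.4}$$

We now regard polynomials as elements of the space $\mathcal F$ of functions on $O$. The operators $T_i$, $\pi$, $Y_i$ and $\Phi$ all act on $\mathcal F$. Define

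$$(\xi,\eta)=\sum_{w\in S_N}\overline{(T_w\xi)(z^\circ)}\,(T_w\eta)(z^\circ). \tag{3.5}$$

The operator $T_w$ equals $w$ times a function without zeros on $O$, plus terms with shorter permutations. So $\xi\mapsto\big((T_w\xi)(z^\circ)\big)_w$ is a bijection $\mathcal F\to\mathbb C^{N!}$, and (3.5) is a scalar product. The $T_i$ are Hermitian for it.

The operator $\Phi$ is unitary. To see this, write $T_w=T_k\cdots T_{N-1}T_u$ with $u\in S_{N-1}$. By (2.3),

$$T_w\Phi=z_k\,T_{k-1}\cdots T_1\,T_{u^+}=z_k\,T_{w'},$$

where $u^+$ is $u$ with all indices raised by one. The map $w\mapsto w'$ is a bijection of $S_N$, and $|z_k|=1$. Thus $\Phi$ only permutes the terms of (3.5).

The $Y_i$ are Hermitian. Write $(1,f)=\sum_{z\in O}\rho(z)f(z)$. The relation $(1,T_if)=q\,(1,f)$ says that $\rho(z)c(z_i,z_{i+1})$ is invariant under $K_i$. This fixes $\rho\propto\prod_{i<j}c(z_j,z_i)$. By (2.9), $\rho$ is invariant under cyclic shifts, so $(1,\pi f)=(1,f)$. Hence $Y_j^\dagger1=q^{2j-N-1}$. The adjoints $Y_j^\dagger$ also satisfy (2.2), because $T_i$ is Hermitian and $\Phi$ is unitary. The induction above therefore applies to them, and $Y_j^\dagger\xi_y=Y_j\xi_y$. In particular, distinct $\xi_y$ are orthogonal.

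For the same reason, when $\xi=\xi_y$ the vector $\eta$ in (3.3) is orthogonal to $\xi$. The quadratic Hecke relation then gives

$$\|\eta\|^2=\Big(\xi,\Big(T_i+\frac{q^{-d}}{[d]}\Big)\Big(T_i-\frac{q^d}{[d]}\Big)\xi\Big)=\Big(1-\frac1{[d]^2}\Big)\|\xi\|^2 . \tag{3.6}$$

Finally $\|1\|^2=\sum_wq^{2\ell(w)}=q^{N(N-1)/2}[N]!$. Counting the steps of the recursion, we arrive at

$$(\xi_y,\xi_{y'})=\delta_{yy'}\;q^{\frac{N(N-1)}2}[N]!\prod_{b-a\ge2}\Big(1-\frac1{[b-a]^2}\Big)^{\nu_{ab}(y)} . \tag{3.7}$$

These norms are positive, so **the $\xi_y$ form an orthogonal basis of $\mathcal F$**. The vector $\eta$ in (3.3) is a multiple of the basis vector with exchanged entries, and it vanishes exactly when $d=\pm1$. All of $\xi_y$, $H_q$, $\varepsilon$ and (3.5) are continuous at $q=1$. Hence (3.4), (3.6), (3.7) and these conclusions also hold there.

## 4 Complete set of eigenfunctions and their norms

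We can now attach a state to each word $s$. Let $N_\alpha$ be the number of letters $\alpha$ in $s$, and let $v_s=|1^{N_1}2^{N_2}\cdots M^{N_M}\rangle$. List the numbers $k=1,\dots,N$ in order of increasing $s_k$. Within the block of one colour, list them increasingly if the colour is bosonic and decreasingly if it is fermionic. Call the resulting permutation $y(s)$, and define

$$|\Psi_s\rangle=|\xi_{y(s)},v_s\rangle=\sum_{w\in S_N}(T_w\xi_{y(s)})(z^\circ)\;t_wv_s . \tag{4.1}$$

For $a<b$, the entry $b$ stands to the left of $a$ in $y(s)$ exactly when $\Delta(s_a,s_b)=1$. So the motif and exponents of $y(s)$ are those of sec. 1, and (3.4) proves (1.5).

States with different colour numbers $N_\alpha$ are orthogonal. We therefore fix these numbers and write $v=v_s$. Let $G=S_{N_1}\times\cdots\times S_{N_M}$. For $u\in G$ we have $t_uv=\chi(u)v$ with real $\chi(u)$. The operator $S=\sum_{u\in G}\chi(u)T_u$ is Hermitian and obeys

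$$T_uS=ST_u=\chi(u)S,\qquad S^2=\kappa S,\qquad \kappa=\prod_\alpha q^{\sigma_\alpha N_\alpha(N_\alpha-1)/2}\,[N_\alpha]!.$$

Let $x$ run over the shortest representatives of the cosets $xG$. By (1.3), the vectors $t_xv$ are, up to phases, the distinct basis states with the given colour numbers. Moreover $|\xi,v\rangle=\sum_x(T_xS\xi)(z^\circ)\,t_xv$. Consequently

$$\langle\xi,v|\eta,v\rangle=\kappa^{-1}(S\xi,S\eta)=(\xi,S\eta). \tag{4.2}$$

Call $y$ a rearrangement of $s$ if it arises from $y(s)$ by permuting entries inside the blocks. Every permutation is a rearrangement of exactly one word with the given colour numbers. By (3.3), $S$ preserves the span $\mathcal R_s$ of the $\xi_y$ belonging to the rearrangements of $s$. So (4.2) shows that different $|\Psi_s\rangle$ are orthogonal.

It remains to compute $\zeta(y)=(\xi_y,S\xi_y)/\|\xi_y\|^2$. Suppose that two adjacent entries of one block of $y$ stand in the same order as in $y(s)$ and differ by $d\geq1$ in absolute value. Let $y'$ be the result of exchanging them.

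If $d\ge2$, the operator in (3.3) acts next to $S$ as the number $\pm[d-1]/[d]$. Together with (3.6), this gives

$$S\xi_{y'}\propto S\xi_y,\qquad \zeta(y')=\frac{[d-1]}{[d+1]}\,\zeta(y). \tag{4.3}$$

If $d=1$, then $\xi_{y'}$ is an eigenvector of $T_i$ with the eigenvalue different from $\chi$. So $S\xi_{y'}=0$, and (4.3) still holds.

Every rearrangement is reached from $y(s)$ by such exchanges. Hence $S\mathcal R_s$ is spanned by $S\xi_{y(s)}$. The states $|\xi,v\rangle$ with $\xi\in\mathcal F$ fill the whole sector with the given colour numbers, so the $|\Psi_s\rangle$ span it. Their number equals its dimension, so none of them vanishes. Thus $S$ has rank one on $\mathcal R_s$, and its trace there is $\sum_y\zeta(y)=\kappa$.

By (4.3), $\zeta(y)$ is proportional on the rearrangements of $s$ to

$$f(y)=\prod_\alpha\ \prod_{\substack{i<j\\ \text{in block }\alpha}}\frac{[\sigma_\alpha(y_j-y_i)+1]}{[\sigma_\alpha(y_j-y_i)]}.$$

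Macdonald's identity [20, ch. III, (1.4)] states, in our notation, that

$$\sum_{u\in S_n}\ \prod_{i<j}\frac{[x_{u(j)}-x_{u(i)}+1]}{[x_{u(j)}-x_{u(i)}]}=[n]! . \tag{4.4}$$

So $\sum_yf(y)=\prod_\alpha[N_\alpha]!$, and therefore

$$\zeta(y)=f(y)\prod_\alpha q^{\sigma_\alpha N_\alpha(N_\alpha-1)/2}. \tag{4.5}$$

By (4.2), $\langle\Psi_s|\Psi_s\rangle=\zeta(y(s))\,\|\xi_{y(s)}\|^2$. Inserting (3.7) and (4.5) gives (1.6). Thus **the states (4.1) form an orthogonal eigenbasis of $H_q$, with energies (1.5) and norms (1.6), for all $N$, $M$, $q>0$ and all phases.**

As an illustration, take the ordinary spin-$\frac12$ chain with $q=1$, $N=4$ and $s=(2,1,2,1)$. Then $y(s)=(2,4,1,3)$, and the recursion gives

$$\xi_{y(s)}=\big(K_1+\tfrac12\big)\big(K_3+\tfrac12\big)\,\Phi\,\big(K_1+\tfrac13\big)\,\Phi^3\,1 .$$

On $O$ we may use $z_1+z_2=-(z_3+z_4)$ and $z_1z_2=(z_3+z_4)^2-z_3z_4$. This yields $S\xi_{y(s)}=\frac34z_3z_4(z_3-z_4)^2$, which is the Jastrow state of [1,2]. Direct summation gives the squared norm $\frac9{16}\cdot48=27$. Eqn. (1.6) gives $24\cdot(\frac34)^2\cdot\frac89\cdot(\frac32)^2=27$.

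## 5 Yangian multiplets and highest weight states

In this section and the next we take $q=1$, so that $T_i=K_i$ and $t_i=\tilde P_{i,i+1}$. We first recall the symmetry found in [5].

Let $\Lambda=\frac1{N!}\sum_w w\otimes\tilde P_w$ act on $\mathcal F\otimes W$. Evaluation at $z^\circ$ identifies its image with $W$, and sends $N!\,\Lambda(\xi\otimes v)$ to $|\xi,v\rangle$. The Dunkl operators are

$$D_i=\sum_{j\ne i}\frac{z_i}{z_i-z_j}K_{ij}.$$

They are permuted by the $K_{ij}$, and their commutators are linear in the $D$'s, with permutations as coefficients.

Let $\tilde X_i^{\alpha\gamma}$ annihilate $|\alpha_1\cdots\alpha_N\rangle$ unless $\alpha_i=\gamma$. In that case it changes $\alpha_i$ to $\alpha$ and multiplies by $\prod_{k>i}e^{i\phi_{\alpha_k\alpha}}\prod_{k<i}e^{i\phi_{\alpha_k\gamma}}$. Three properties follow from this definition:

- The $\tilde P_{ij}$ permute these operators.
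- Two of them at different sites commute up to a constant phase.
- A product of two at the same site is zero, or a third one times a function of the $N_\alpha$.

By eqns. (3.19) and (3.20) of [5], the extended Yangian acts on the image of $\Lambda$ through

$$\mathcal T_n^{\alpha\gamma}=\sum_i\tilde X_i^{\alpha\gamma}D_i^{\,n},\qquad \Omega^{\alpha\alpha}=\prod_\gamma e^{iN_\gamma\phi_{\gamma\alpha}} . \tag{5.1}$$

Let $\mathcal A$ be the algebra they generate. It contains all functions of the colour numbers, since $\mathcal T_0^{\alpha\alpha}=\sigma_\alpha\Omega^{\alpha\alpha}N_\alpha$.

To connect the $D_i$ with sec. 3, put $q=e^\hbar$. Expanding (2.1) gives

$$Y_N=1+\hbar\sum_{j<N}\Big(K_{jN}+\frac{z_j+z_N}{z_j-z_N}(1-K_{jN})\Big)+O(\hbar^2).$$

The fractions sum to zero on $O$, so the term of first order is $2\hbar D_N$. Using $Y_{i+1}=T_iY_iT_i$, we get

$$\Big(D_i-\sum_{j>i}K_{ij}\Big)\xi_y=\Big(y_i-\frac{N+1}2\Big)\xi_y . \tag{5.2}$$

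Let $\mathcal B$ be the algebra generated by the $D_i$ and $K_{ij}$, and let $\mathcal F_\mu$ be the span of the $\xi_y$ with motif $\mu$. By (3.3) and (5.2), $\mathcal B$ preserves $\mathcal F_\mu$ and contains the projector on each $\xi_y$. Any two permutations with the same motif are connected by exchanges of adjacent, non-consecutive entries. Hence $\mathcal B=\bigoplus_\mu\mathrm{End}\,\mathcal F_\mu$, and

$$\Lambda(\mathcal B\otimes\mathrm{End}\,W)\Lambda=\bigoplus_\mu\mathrm{End}\,\mathcal E_\mu,\qquad \mathcal E_\mu=\mathrm{span}\{|\Psi_s\rangle:\mu(s)=\mu\}. \tag{5.3}$$

We now show that this algebra is $\mathcal A$. For ordinary and super Yangians, such irreducibility results are known through the Drinfeld functor [21]. The following argument handles the phases directly.

For $0\le r\le N$ and a function $g$ of the colour numbers, consider

$$Z=g\,\tilde X_1^{\alpha_1\gamma_1}\cdots\tilde X_r^{\alpha_r\gamma_r}\,D_1^{k_1}\cdots D_r^{k_r}.$$

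Give $\Lambda Z\Lambda$ the order $(d,r)$, where $d=\sum k_i$, and compare orders lexicographically. These operators span (5.3). Indeed, for $r=N$ the products of $\tilde X$'s are the matrix units up to phases. A coordinate permutation next to $\Lambda$ can be traded for a spin permutation, and reordering the $D_i$ only adds terms of smaller $d$.

Multiply $\Lambda Z\Lambda$ by $\mathcal T_k^{\alpha\gamma}$, which commutes with $\Lambda$. The terms with $i\le r$ in (5.1) have order at most $(d+k,r)$. The $N-r$ terms with $i>r$ are equal, being conjugate under the operators $K_{ij}\tilde P_{ij}$. Up to a phase and lower terms, each is an operator of the same form with order $(d+k,r+1)$.

By induction, $g$ times a product of $r\le N$ generators is a nonzero multiple of the corresponding $\Lambda Z\Lambda$, plus terms of lower order. Permuting the triples $(\alpha_i,\gamma_i,k_i)$ changes $\Lambda Z\Lambda$ only by a phase and lower terms. A second induction on the order gives

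$$\mathcal A=\bigoplus_\mu\mathrm{End}\,\mathcal E_\mu , \tag{5.4}$$

and shows that $\mathcal A$ is spanned by products of generators written in any prescribed order. So **the nonzero spaces $\mathcal E_\mu$ are irreducible and mutually inequivalent multiplets.**

Next we find their HW states. The condition $\Delta(s_k,s_{k+1})=0$ is preserved when we take the entrywise minimum of two words, and so is the condition $\Delta(s_k,s_{k+1})=1$. Hence, among the words with a given motif, there is an entrywise smallest one, $s^0$.

The raising operators $\mathcal T_n^{\alpha\gamma}$, $\alpha<\gamma$, decrease $\sum_ks_k$. They therefore annihilate $|\Psi_{s^0}\rangle$. This state is alone in $\mathcal E_\mu$ with its colour numbers, so it is an eigenstate of the diagonal generators.

Conversely, take a nonzero state of $\mathcal E_\mu$ with definite colour numbers which all raising operators annihilate. Order the generators with the raising operators on the right. By (5.4), the state then generates $\mathcal E_\mu$ without decreasing $\sum_ks_k$. So it is a multiple of $|\Psi_{s^0}\rangle$. Thus **$|\Psi_{s^0}\rangle$ is the unique HW state with motif $\mu$, for all values of the phases.**

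We finally turn to the conjecture, and assume $\phi_{1\gamma}=0$ for all $\gamma$, as in [5]. Choose integers $0\le\lambda_1\le\dots\le\lambda_m\le N-m-1$ and put $\mu_a=\lambda_a+a$. Every subset $\mu$ of $\{1,\dots,N-1\}$ arises once in this way. Up to a constant, the eigenfunctions (4.26) of [5] are the states

$$|F,\gamma_1\cdots\gamma_m1\cdots1\rangle,\qquad \gamma_a\ge2,\qquad F=\prod_{a\le m}z_a\prod_{a<b\le m}(z_a-z_b)\;J_\lambda(z_1,\dots,z_m). \tag{5.5}$$

Here $J_\lambda$ is a nonsymmetric Jack polynomial of degree at most $N-m-1$ in each variable. By [4] and eqns. (4.17)–(4.21) of [5], it satisfies

$$\Big(z_a\partial_a+\sum_{b\le m,\ b\ne a}\frac{z_a}{z_a-z_b}K_{ab}-\sum_{b<a}K_{ab}\Big)F=\mu_aF . \tag{5.6}$$

All exponents in $F$ lie between $1$ and $N-1$, and $F$ vanishes when two of its arguments coincide. Hence $F$ is nonzero on $O$. Now use

$$\sum_{l=1}^{N-1}\frac{\omega^{lk}}{1-\omega^l}=k-\frac{N+1}2\qquad(1\le k\le N),$$

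which follows by taking differences in $k$. On $O$ it turns (5.6) into

$$\Big(D_a-\sum_{b<a}K_{ab}\Big)F=\Big(\mu_a-\frac{N+1}2\Big)F.$$

Reverse the order of all $N$ variables, which by (2.6) amounts to reversing the spins. By (5.2), the reversed $F$ is a combination of those $\xi_y$ for which $y$ ends in $\mu_m,\dots,\mu_1$. It is also symmetric in the first $N-m$ variables. By (4.3), it is therefore a nonzero multiple of the symmetrisation of $\xi_{y^*}$ in these variables, where

$$y^*=(\text{complement of }\mu\text{ in increasing order},\ \mu_m,\dots,\mu_1).$$

The motif of $y^*$ is $\mu$. So the states (5.5) span the same space as the states $|\xi_{y^*},1\cdots1\gamma_1\cdots\gamma_m\rangle$. This space lies in the part of $\mathcal E_\mu$ with $N_1=N-m$.

It is in fact the whole of that part. Let $s$ have motif $\mu$ and $N_1=N-m$. Since colour 1 is bosonic, $s_k=1$ implies $k\notin\mu$. So the letters 1 fill the complement of $\mu$, and $y(s)$ differs from $y^*$ only in the order of the last $m$ entries. Sorting these entries decreasingly never exchanges two consecutive numbers. By (3.3) and (2.6), $|\Psi_s\rangle$ is then a combination of the states (5.5).

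Finally, replacing $s_k$ by 1 for all $k\notin\mu$ preserves the motif. Hence $s^0$ has $N_1=N-m$. We conclude that **for each $\lambda$ the states (5.5) span exactly the part of $\mathcal E_\mu$ with $N_1=N-m$, which contains its HW state.** This proves the conjecture of [5].

## 6 Form factors and a finite-temperature correlation function

Dynamical correlations of the HS chain are known exactly at zero temperature [22]. At finite temperature there are few-spinon approximations [23]. There is also a hydrodynamic long-wavelength result [24], where an exact infinite-temperature expression is reported on empirical grounds. The basis (4.1) allows a microscopic calculation for the mode

$$\mathcal J=\sum_{j=1}^N\omega^j\,\tilde X_j^{M1},\qquad M\ge2. \tag{6.1}$$

For the ordinary $SU(M)$ chain this is the local spin flip at wave number $2\pi/N$.

Let $\psi$ be the unit vector proportional to $S\xi_{y(s)}$. By (4.2), the normalised eigenstate is $\kappa^{-1/2}|\psi,v\rangle$, with $\kappa=\prod_\alpha N_\alpha!$. On the image of $\Lambda$, the operator $\mathcal J$ acts as $\sum_jz_j\tilde X_j^{M1}$. Only the $N_1$ sites of the first block contribute, and their contributions are equal. Moving the first site to the end turns $z_1\psi$ into $\Phi\psi$. So, up to a phase,

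$$\mathcal J|\psi,v\rangle=N_1\,|\Phi\psi,v'\rangle,$$

where $v'$ is the sorted state with one letter 1 replaced by $M$.

Let $s'$ be a word with the colour numbers of $v'$, and let $\psi'$ be its unit vector. By (4.2), the matrix element $\mathcal J_{s's}$ between normalised eigenstates satisfies

$$|\mathcal J_{s's}|^2=N_1(N_M+1)\,|(\psi',\Phi\psi)|^2. \tag{6.2}$$

Now $\Phi$ takes a rearrangement of $s$ with first entry $k$ to a rearrangement with last entry $k$. The latter belongs to the word obtained from $s$ by changing $s_k=1$ to $M$. So $\mathcal J_{s's}$ vanishes unless $s'$ is of this form.

For such $s'$, let $\psi_k$ be the part of $\psi$ with first entry $k$, and $\psi'_k$ the part of $\psi'$ with last entry $k$. The vectors $\Phi\psi_k$ and $\psi'_k$ lie in the span of the same $\xi_y$. They also have the same symmetry in each block of the first $N-1$ positions. By (4.3) they are proportional, and so $|(\psi',\Phi\psi)|=\|\psi_k\|\,\|\psi_k'\|$.

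The squared component of $\psi$ along $\xi_y/\|\xi_y\|$ is $\zeta(y)/\kappa=f(y)/\kappa$. Summing over the remaining entries with (4.4), we find

$$\|\psi_k\|^2=\frac1{N_1}\prod_{\substack{b\ne k\\ s_b=1}}\Big(1+\frac{\sigma_1}{b-k}\Big),\qquad \|\psi'_k\|^2=\frac1{N_M+1}\prod_{b:\,s_b=M}\Big(1+\frac{\sigma_M}{k-b}\Big).$$

Thus **$\mathcal J$ changes a single letter $s_k=1$ into $M$, with**

$$|\mathcal J_{s's}|^2=\prod_{b\ne k}\Big(1+\frac{\sigma_1\delta_{s_b,1}-\sigma_M\delta_{s_b,M}}{b-k}\Big). \tag{6.3}$$

Moving $k$ from the first place to the last removes $k-1$ from the motif if $k>1$, and inserts $k$ if $k<N$. Since $\varepsilon(0)=\varepsilon(N)=0$, every nonzero matrix element has

$$E(s')-E(s)=\varepsilon(k)-\varepsilon(k-1)=\frac{N+1-2k}{2},$$

whatever the other letters are.

Let $\mathcal J(\tau)=e^{i\tau H_1}\mathcal Je^{-i\tau H_1}$ and $\mathcal Z=\sum_se^{-\beta E(s)}$. For all $N$ and all real $\beta$, where $\beta<0$ describes the antiferromagnet (1.2), we obtain

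$$\langle \mathcal J^\dagger(\tau)\mathcal J\rangle_\beta=\sum_{k=1}^N C_k(\beta)\,e^{-i\tau(N+1-2k)/2}, \tag{6.4}$$

$$C_k(\beta)=\frac1{\mathcal Z}\sum_{s:\,s_k=1}e^{-\beta E(s)}\prod_{b\ne k}\Big(1+\frac{\sigma_1\delta_{s_b,1}-\sigma_M\delta_{s_b,M}}{b-k}\Big). \tag{6.5}$$

The energy $E(s)$ couples only neighbouring letters. So the sum in (6.5) is computed by multiplying $O(N)$ matrices of size $M\times M$.

At $\beta=0$ the letters are independent. If $\sigma_1=\sigma_M$, each factor then averages to one, and $C_k=1/M$. In particular, for the $SU(M)$ chain,

$$\langle \mathcal J^\dagger(\tau)\mathcal J\rangle_{\beta=0}=\frac{\sin(N\tau/2)}{M\sin(\tau/2)} . \tag{6.6}$$

As a check of (6.3), consider again the state $s=(2,1,2,1)$ of sec. 4. Only $k=4$ contributes, and $\langle\mathcal J^\dagger\mathcal J\rangle=\frac43\cdot\frac12\cdot2=\frac43$. This state is a singlet in which the pairs of sites $1,3$ and $2,4$ are triplets. A direct calculation therefore gives $\frac43\langle(\mathbf S_1-\mathbf S_3)^2\rangle=\frac43$, in agreement.

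## 7 Concluding Remarks

We have solved the chains (1.4) for all ranks, gradings, phases and $q>0$. The eigenstates are labelled by words, just as the spin configurations are. The energy and the norm can be read off from the word through (1.5) and (1.6). The continuous phases do not enter these formulas, as one expects, since a diagonal unitary transformation removes them from (1.3).

At $q=1$ we have shown that the motif spaces are the irreducible multiplets of the extended Yangian, and that the eigenfunctions of [5] contain all HW states. We have also obtained the form factors (6.3) between arbitrary eigenstates, and from them the exact thermal correlation function (6.4).

Secs. 2 and 3 use nothing about the spins except the Hecke relations. The states $|\xi_y,v\rangle$ therefore give a spanning set of eigenvectors of (1.4) in any representation of the Hecke algebra with $q>0$.

We have not treated the irreducibility of the motif spaces under the quantum affine algebra for $q\neq1$, or complex values of $q$. Form factors at higher wave numbers also remain to be found.
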